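\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\tO}{\tilde{O}}
\newcommand{\cW}{\mathcal{W}}

\title{Steiner Connectivity Augmentation and Splitting-off\\ without Extreme Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cen, He, Li and Panigrahi (SODA 2023) showed that Steiner connectivity augmentation and Steiner splitting-off in weighted undirected graphs reduce to polylogarithmically many maximum flows, and hence can be solved in almost-linear time. We give a short proof of this theorem. It rests on one subroutine, which alternates isolating cuts with random removal of terminals and returns an optimal external augmentation together with disjoint tight sets. If the subroutine is run with a target halfway between the current and the desired connectivity, its edges can be split off by \emph{any} pairing that joins different tight sets. This removes the need for extreme or supreme sets, weight perturbation, heavy-light decomposition, dynamic trees, and the cactus of Steiner minimum cuts.
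\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be an undirected graph and let $T\subseteq V$ be a set of terminals. The \emph{Steiner connectivity} of $T$ is the least value of a cut with terminals on both sides. In the \emph{Steiner connectivity augmentation} problem, we must raise it to at least a given target $\tau$ by adding edges of minimum total weight. Any two vertices may be joined. The weights and the target are polynomially bounded nonnegative integers, and an edge of weight $w$ counts as $w$ parallel edges.

The companion problem is \emph{Steiner splitting-off}. To split off two edges $(u,x)$ and $(x,v)$ is to replace them by the edge $(u,v)$; loops are discarded. Given a nonterminal $x$, we must pair up all its edges so that splitting off all the pairs preserves the Steiner connectivity. As usual, $x$ is assumed to have even degree and no incident cut edge. A solution then exists by a theorem of Mader~\cite{Mader78}.

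The global case, in which all vertices (other than $x$) are terminals, goes back to Lov\'asz~\cite{Lovasz79} for splitting-off and to Watanabe and Nakamura~\cite{WN87} for augmentation. Both problems can now be solved in near-linear time in that case~\cite{CLP22b}. For arbitrary terminal sets, Cen, He, Li and Panigrahi proved the following.

\begin{theorem}[\cite{CHLP23}]\label{thm:main}
Steiner connectivity augmentation and Steiner splitting-off on a weighted undirected graph with $n$ vertices and $m$ edges can be solved, with high probability, in $\tO(m)$ time plus $\mathrm{polylog}(n)$ maximum flow computations on networks with $O(n)$ vertices and $\tO(m)$ arcs. With the maximum flow algorithm of~\cite{CKLPPS22}, the running time is $m^{1+o(1)}$.\footnote{$\tO(\cdot)$ suppresses polylogarithmic factors, and high probability means $1-n^{-c}$ for any desired constant $c$. We take $n=O(m)$, so that $m$ measures the size of the input.}
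\end{theorem}

Their proof develops the theory of \emph{supreme sets}, a laminar family representing the possibly exponentially many extreme sets. It computes the terminal projections of this family by perturbation, divide and conquer, and post-processing. It then runs flows along a heavy-light decomposition of the resulting forest, and maintains the forest with lazy dynamic trees as edges are added. A further analysis is needed when the new edges end at nonterminals.

In this paper, we prove Theorem~\ref{thm:main} without any of this structure. We use no lemma of~\cite{CHLP23}. Besides maximum flow, our algorithm calls three standard routines, all of which are also used there: Steiner minimum cut, isolating cuts, and cut threshold. The analysis uses two classical results, namely the existence of Gomory--Hu trees and Mader's theorem for a vertex of degree at most six.

\subsection{Our Techniques}

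We follow the usual two steps~\cite{CS89,Frank92}. The first, \emph{external augmentation}, meets the target using edges to an extra vertex $x$. The second splits off these edges.

\paragraph{Filling and thinning.}
We maintain a set $R$ of active terminals that meets every cut whose value is below the target. Isolating cuts and one maximum flow repair all the cuts that contain exactly one active terminal. Doing only this would stall on a long chain of nested deficient cuts. However, after the repair, every active terminal is well connected to $x$ and the other active terminals taken together. It is therefore well connected to the set of its \emph{neighbors in a Gomory--Hu tree}. Half the nodes of a tree have at most two neighbors, so a random sample of $R$ makes a constant fraction of $R$ redundant. The tree is never computed. After $O(\log n)$ rounds we have an external augmentation whose edges end in disjoint tight sets (Section~\ref{sec:external}).

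\paragraph{Splitting off at half the deficit.}
Suppose that the graph without $x$ has Steiner connectivity $\lambda\le\tau-2$. We run external augmentation with the lower target $\theta=\lfloor(\lambda+\tau)/2\rfloor$, using only edges that $x$ already has. We then pair the selected edges arbitrarily, subject to each pair joining two different tight sets. A cut loses value only if it meets two tight sets. Each of these brings a surplus of $\tau-\theta$, and two such surpluses cover the whole deficit $\tau-\lambda$. So the pairing is safe. It also roughly halves the number of tight sets, so $O(\log n)$ repetitions reach $\theta$. The argument does not distinguish terminal endpoints from nonterminal ones (Section~\ref{sec:halving}).

\paragraph{The last unit.}
When $\lambda=\tau-1$, we split off random matchings and verify them, as in~\cite{CHLP23}. In place of the cactus used there, a three-set cut inequality shows that each edge has at most two bad partners (Section~\ref{sec:one}). One uncrossing lemma, Lemma~\ref{lem:key}, supplies this bound as well as both claims of the previous paragraph.

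\subsection{Related Work}

The closest work is~\cite{CHLP23}, and we borrow two ideas from it. The flow network in Section~\ref{sec:fill} is a one-terminal version of its network for a heavy path. The random matching procedure in Section~\ref{sec:one} and the telescoping estimate of its success probability also come from there.

Uncrossing with tight sets is the standard tool in proofs of splitting-off theorems~\cite{Mader78,Frank92b}. Joining disjoint deficient sets in bulk goes back at least to Bencz\'ur and Karger~\cite{BK00}, and isolating cuts were first applied to augmentation in~\cite{CLP22a}. Both of those papers work with the tree of extreme sets. Keeping only enough terminals to meet all deficient cuts is the viewpoint of source location~\cite{AIMF02}. The three-set inequality is classical~\cite{Lovasz79}, and Bang-Jensen, Gabow, Jord\'an and Szigeti~\cite{BGJS99} used it to restrict the pairs that cannot be split off. Lau and Yung~\cite{LY13} used a bound on such pairs for randomized splitting-off.

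Since~\cite{CHLP23}, the Steiner cactus~\cite{HHS24} and the Gomory--Hu tree~\cite{PY26} have also been reduced to polylogarithmically many maximum flows. We need neither algorithm. To our knowledge, the thinning step and the pairing at half the deficit are new.

\section{Preliminaries}

For $X\subseteq V$, let $d(X)$ be the total weight of the edges leaving $X$. We assume $|T|\ge2$, and call $X\subseteq V$ a \emph{Steiner cut} if it contains some but not all of the terminals. The Steiner connectivity of $G$ is denoted by $\lambda$. The minimum value of a cut separating vertices $s$ and $t$ is denoted by $\lambda(s,t)$.

\begin{fact}\label{fact:cuts}
In any undirected graph,
\begin{align}
d(X\cap Y)+d(X\cup Y)&\le d(X)+d(Y),\label{eq:sub}\\
d(X\setminus Y)+d(Y\setminus X)&\le d(X)+d(Y),\label{eq:posi}\\
d(X_1\cap X_2\cap X_3)+\sum_{i=1}^3 d\Big(X_i\setminus\bigcup_{j\ne i}X_j\Big)&\le d(X_1)+d(X_2)+d(X_3).\label{eq:three}
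\end{align}
\end{fact}
\begin{proof}
The first two are submodularity and posi-modularity. For the third, label each vertex by its membership vector in $\{0,1\}^3$. A unit edge contributes the Hamming distance between its two labels to the right side. The sets on the left are the classes of the four labels of odd weight. So the edge contributes to the left side only if its labels differ. It contributes twice only if both labels have odd weight, and then their distance is $2$.
\end{proof}

For a vector $y\colon V\to\mathbb Z_{\ge0}$, let $G+y$ be the graph obtained by joining a new vertex $x$ to each $v\in V$ by $y(v)$ \emph{external edges}. We identify $y$ with this set of edges. The \emph{end} of an external edge is its endpoint in $V$. The cut value of $X\subseteq V$ in $G+y$ is
\[
d_y(X)=d(X)+y(X),\qquad\text{where } y(X)=\sum_{v\in X}y(v).
\]
If we split off some pairs of external edges and obtain the edge set $F$, this value becomes $d_y(X)-2e_F(X)$. Here $e_F(X)$ counts the edges of $F$ with both endpoints in $X$.

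\begin{definition}
Fix a vector $y$ and a target $\theta$. A Steiner cut $X$ is \emph{deficient} if $d_y(X)<\theta$. We call $y$ \emph{$\theta$-feasible} if no Steiner cut is deficient, that is, if $G+y$ has Steiner connectivity at least $\theta$. A Steiner cut $W$ is \emph{tight} if $d_y(W)=\theta$ and $W$ contains no deficient Steiner cut. A \emph{tight cover} of $y$ is a family of disjoint tight sets $W$, each with $y(W)>0$, that together contain the ends of all edges of $y$.
\end{definition}

\begin{lemma}\label{lem:uncross}
Let $W$ be tight and let $X\subseteq V$.
\begin{enumerate}
\item[(a)] If $W\cap X$ contains a terminal, then $d_y(X\cup W)\le d_y(X)$.
\item[(b)] If $W\setminus X$ contains a terminal, then $d_y(X\setminus W)\le d_y(X)$.
\end{enumerate}
\end{lemma}
\begin{proof}
A subset of $W$ that contains a terminal has value at least $\theta=d_y(W)$. Apply \eqref{eq:sub} for (a) and \eqref{eq:posi} for (b), in the graph $G+y$.
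\end{proof}

We say that a task takes \emph{polylog max flows} if it can be done with high probability within the bound of Theorem~\ref{thm:main}. Maximum flows are taken to be integral. We use the following three routines.

\begin{theorem}[Li and Panigrahi]\label{thm:tools}
In a weighted undirected graph, each of the following takes polylog max flows.
\begin{enumerate}
\item[(a)] \emph{Steiner minimum cut~\cite{LP20}.} Find a Steiner cut of minimum value.
\item[(b)] \emph{Isolating cuts~\cite{LP20,LP21}.} Given a set $N$ of at least two vertices, find disjoint sets $S_v$, for $v\in N$, such that $S_v$ has minimum cut value among the sets $S$ with $S\cap N=\{v\}$.
\item[(c)] \emph{Cut threshold~\cite{LP21}.} Given a vertex $s$ and an integer $\theta$, find all vertices $t$ with $\lambda(s,t)<\theta$.
\end{enumerate}
\end{theorem}

We call these routines only polylogarithmically often. By a union bound, we may analyze our algorithms as if the routines never erred. The next two theorems are used only in the analysis.

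\begin{theorem}[Gomory and Hu~\cite{GH61}; see {\cite[Section 15.4]{Schrijver03}}]\label{thm:gh}
For every nonempty set $N$ of vertices of an undirected graph, there is a tree on $N$ with the following property. For each tree edge $(t,u)$, some minimum $t$-$u$ cut of the graph partitions $N$ in the same way as deleting $(t,u)$ from the tree does.
\end{theorem}

\begin{theorem}[Mader~\cite{Mader78}; see~\cite{Frank92b}]\label{thm:mader}
Suppose that a vertex $x$ of a connected graph has even degree and no incident cut edge. Then its edges can be paired so that splitting off all the pairs preserves $\lambda(s,t)$ for all $s,t\neq x$.
\end{theorem}

\section{Algorithm for External Augmentation}\label{sec:external}

This section gives the subroutine on which the rest of the paper is built.

\begin{theorem}\label{thm:external}
Given $G$, $T$, a target $\theta$, and a $\theta$-feasible vector $\beta$, we can compute a $\theta$-feasible vector $y\le\beta$ and a tight cover of $y$ in polylog max flows.
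\end{theorem}

\begin{algorithm}[ht]
\caption{External augmentation.}\label{alg:external}
Compute a Steiner minimum cut $(A,B)$ of $G$, and choose terminals $a\in A$ and $b\in B$\;
$y\gets0$, $\cW\gets\emptyset$, $R\gets T$\;
\textsc{Fill}\;
\While{$R\ne\{a,b\}$}{
  \textsc{Thin}\;
  \textsc{Fill}\;
}
\Return $y$ and $\cW$\;
\end{algorithm}

In Algorithm~\ref{alg:external}, \textsc{Fill} increases $y$, and \textsc{Thin} removes terminals other than $a$ and $b$ from $R$. We maintain two invariants, both of which hold initially.
\begin{enumerate}
\item[(I1)] We have $y\le\beta$, the family $\cW$ is a tight cover of $y$, and each $W\in\cW$ contains at most one vertex of $R$.
\item[(I2)] Every deficient Steiner cut contains a vertex of $R$.
\end{enumerate}
For $t\in R$, call $X\subseteq V$ \emph{$t$-isolating} if $X\cap R=\{t\}$. Such a set is a Steiner cut, since $|R|\ge2$.

\subsection{Filling Isolating Cuts}\label{sec:fill}

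\textsc{Fill} first computes the isolating cuts of $R\cup\{x\}$ in $G+y$. This gives disjoint sets $S_t$, for $t\in R$, where $S_t$ minimizes $d_y$ among the $t$-isolating sets.

Next, it aligns these sets with $\cW$. For each $W\in\cW$ in turn, choose a terminal $r\in W$, taking $r\in R$ if possible. Add $W$ to the set $S_t$ that contains $r$, if there is one, and subtract $W$ from all the other sets $S_t$. The sets remain disjoint and isolating by (I1), and their values do not increase by Lemma~\ref{lem:uncross}. Thus they are still minimizers, and each $W\in\cW$ now lies inside one of them or is disjoint from all of them.

Finally, for each $t$ with $\Delta_t:=\theta-d_y(S_t)>0$, \textsc{Fill} adds to $y$ the vector $y_t$ given by the next lemma. It inserts $S_t$ into $\cW$, and deletes from $\cW$ the old sets that lie inside $S_t$.

\begin{lemma}\label{lem:flow}
If $\Delta_t>0$, there is an integer vector $y_t$ supported on $S_t$ such that $0\le y_t\le\beta-y$, $y_t(S_t)=\Delta_t$, and
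\begin{equation}\label{eq:flow}
d_y(X)+y_t(X)\ge\theta\qquad\text{whenever } t\in X\subseteq S_t.
\end{equation}
One maximum flow computation finds all these vectors.
\end{lemma}
\begin{proof}
In $G+y$, contract everything outside $S_t$ into a sink, and replace each edge by two opposite arcs. Add a vertex $p$, an arc $(v,p)$ of capacity $\beta(v)-y(v)$ for each $v\in S_t$, and an arc of capacity $\Delta_t$ from $p$ to the sink. The source is $t$.

The source side of a cut is $X$ or $X\cup\{p\}$, where $t\in X\subseteq S_t$. In the first case its capacity is $d_\beta(X)\ge\theta$. In the second it is $d_y(X)+\Delta_t\ge d_y(S_t)+\Delta_t=\theta$. Hence a maximum flow has value at least $\theta$. Let $y_t(v)$ be its flow on $(v,p)$. At most $d_y(X)+y_t(X)$ units of flow leave $X$, which proves \eqref{eq:flow}. Taking $X=S_t$ gives $y_t(S_t)\ge\Delta_t$, and the arc out of $p$ gives the reverse inequality.

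The sets $S_t$ are disjoint, so the networks have $O(n)$ vertices and $O(m)$ arcs in total. Merging their sources and merging their sinks makes them a single instance.
\end{proof}

\begin{lemma}\label{lem:fill}
\textsc{Fill} preserves both invariants. After it, every deficient Steiner cut contains at least two vertices of $R$.
\end{lemma}
\begin{proof}
Let $y$ and $y'$ be the vectors before and after \textsc{Fill}. Since $y'\ge y$, (I2) is preserved. Let $X$ be $t$-isolating. If $\Delta_t\le0$, then $d_y(X)\ge\theta$ already. Otherwise, note that $X\cup S_t$ is $t$-isolating, so $d_y(X\cup S_t)\ge d_y(S_t)$. Then \eqref{eq:sub} gives $d_y(X\cap S_t)\le d_y(X)$, and by \eqref{eq:flow},
\[
d_{y'}(X)\ge d_y(X\cap S_t)+y_t(X\cap S_t)\ge\theta.
\]
Together with (I2), this proves the second claim.

Each set $S_t$ inserted into $\cW$ has $d_{y'}(S_t)=\theta$ and contains just one vertex of $R$. It therefore contains no deficient Steiner cut, and is tight. The old sets that remain in $\cW$ are disjoint from the inserted ones and receive no new edges. So they stay tight, and (I1) holds.
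\end{proof}

\subsection{Thinning the Terminals}

Let $Q=R\setminus\{a,b\}$. \textsc{Thin} forms a set $P$ by sampling each vertex of $Q$ independently with probability $1/2$. In a copy of $G+y$, it contracts $P\cup\{a,b,x\}$ into a vertex $s$. It then uses one cut threshold computation to remove from $R$ every $t\in Q\setminus P$ with $\lambda(s,t)\ge\theta$.

\begin{lemma}\label{lem:thin}
\textsc{Thin} preserves both invariants. When run after \textsc{Fill}, it removes at least $|Q|/16$ terminals in expectation.
\end{lemma}
\begin{proof}
Shrinking $R$ does not affect (I1). For (I2), let $X$ be a deficient Steiner cut. If $X$ meets $P\cup\{a,b\}$, it still meets $R$ afterwards. Otherwise $X$ contains some $t\in Q\setminus P$. Then $X$ itself shows that $\lambda(s,t)<\theta$, so $t$ is kept.

Let $H$ be $G+y$ with $\{a,b,x\}$ contracted into a vertex $\rho$, and let $d_H$ be its cut function. Fix a tree on $Q\cup\{\rho\}$ as in Theorem~\ref{thm:gh}. Its degrees sum to $2|Q|$, so fewer than $|Q|/2$ of its nodes have degree three or more. Each of the other nodes $t\in Q$ satisfies the following with probability at least $1/8$: it is not in $P$, and all its tree neighbors are in $P\cup\{\rho\}$. It suffices to show that $t$ is removed in this event.

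Let $X$ be any vertex set of $H$ that contains $t$ and avoids $P\cup\{\rho\}$. For a tree neighbor $u$ of $t$, let $C_u$ be the side containing $u$ of the minimum $t$-$u$ cut given by Theorem~\ref{thm:gh}. The set $C_u\setminus X$ also separates $u$ from $t$, so $d_H(C_u\setminus X)\ge d_H(C_u)$. By \eqref{eq:posi}, $d_H(X\setminus C_u)\le d_H(X)$. Replace $X$ by $X\setminus C_u$, and repeat for each neighbor of $t$. The sets $C_u$ cover all tree nodes except $t$, so the final set is $t$-isolating. Its value is at least $\theta$ by Lemma~\ref{lem:fill}. Hence the original $X$ has value at least $\theta$, and $\lambda(s,t)\ge\theta$.
\end{proof}

\subsection{Correctness and Running Time}

\begin{proof}[Proof of Theorem~\ref{thm:external}]
After $i$ iterations, the expected size of $R\setminus\{a,b\}$ is at most $(15/16)^in$. So with high probability there are $O(\log n)$ iterations, each taking polylog max flows.

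By (I1), it remains to show that the final $y$ is $\theta$-feasible. By Lemma~\ref{lem:fill}, a deficient Steiner cut $X$ would contain both $a$ and $b$. It misses some terminal, which by symmetry we may assume is in $B$. Then $X\cup A$ is a Steiner cut, so $d(X\cup A)\ge\lambda=d(A)$. By \eqref{eq:sub}, $d(X\cap A)\le d(X)$, and clearly $y(X\cap A)\le y(X)$. Thus $X\cap A$ is a deficient Steiner cut that contains $a$ but not $b$, a contradiction.
\end{proof}

\section{Algorithm for Steiner Splitting-Off}\label{sec:splitting}

Write the input graph as $G+z$, and let $\tau$ be its Steiner connectivity, computed by Theorem~\ref{thm:tools}(a). An edge at $x$ is a cut edge exactly when it is the only external edge ending in some component of $G$. Since splitting off never increases a cut value, the splitting-off part of Theorem~\ref{thm:main} follows from the next statement.

\begin{theorem}\label{thm:split}
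Suppose that $z$ is $\tau$-feasible, $z(V)$ is even, and $z(C)\ne1$ for every component $C$ of $G$. In polylog max flows, we can pair all edges of $z$ so that splitting them off leaves Steiner connectivity at least $\tau$.
\end{theorem}

It is enough to split off some pairs so that $G$ with the new edges has Steiner connectivity at least $\tau$. The remaining external edges can then be paired arbitrarily. There is nothing to do if $\tau=0$, or if $\tau=1$ and all terminals lie in one component of $G$. If $\tau=1$ and several components contain terminals, each of them has $z(C)\ge1$ and hence $z(C)\ge2$, and we link them in a path.

From now on, $\tau\ge2$. We set aside the components of $G$ without terminals, together with their external edges. This keeps $z$ feasible. As pairs are split off, $G$ denotes the current graph without $x$, including the new edges, and $z$ denotes the remaining external edges. The symbols $d$ and $\lambda$ refer to the current $G$.

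\subsection{Splitting Off across Tight Sets}

In this subsection, $y$ is a $\theta$-feasible vector with tight cover $W_1,\dots,W_k$. Thus $y(W_i)=\theta-d(W_i)$ for every $i$. We call a set $F$ of new edges a \emph{cross pairing} of $y$ if it results from splitting off pairs of edges of $y$, where the two edges of each pair end in different sets $W_i$.

\begin{lemma}\label{lem:balance}
We have $y(W_i)\le y(V)/2$ for all $i$. In particular, $k\ne1$. A cross pairing that uses $2\lfloor y(V)/2\rfloor$ edges of $y$ can be found in $O(n)$ time, as a list of $O(n)$ weighted edges.
\end{lemma}
\begin{proof}
We have $y(W_i)=\theta-d(W_i)\le\theta-\lambda$. By feasibility, at least $\theta-\lambda$ edges of $y$ end on each side of a Steiner minimum cut of $G$. This proves the inequality.

Let $N=y(V)$. List the edges of $y$ so that those ending in the same $W_i$ are consecutive, and so are those ending at the same vertex. For $j\le\lfloor N/2\rfloor$, pair the edges in positions $j$ and $j+\lceil N/2\rceil$. By the inequality, they end in different sets $W_i$. The pairs and their multiplicities are found by one simultaneous scan of the two halves of the list, stored with multiplicities.
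\end{proof}

The next lemma describes the cuts that a cross pairing can violate.

\begin{lemma}\label{lem:key}
Let $z\ge y$ be $\tau$-feasible, and let $F$ be a cross pairing of $y$. Call a Steiner cut $X$ \emph{violated} if $d_z(X)-2e_F(X)<\tau$. Every violated cut contains a Steiner cut $U$ such that, for $J=\{i:U\cap W_i\ne\emptyset\}$,
\begin{enumerate}
\item[(a)] $|J|\ge2$, and $U$ contains all terminals of $W_i$ for every $i\in J$;
\item[(b)] $\displaystyle\lambda+\sum_{i\in J}\bigl(\tau-d(W_i)\bigr)\le d_z(U)<\tau+2e_F(U)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $U$ be an inclusion-wise minimal violated Steiner cut inside the given one. Since $z$ is $\tau$-feasible, $e_F(U)>0$, and so $|J|\ge2$.

We claim that, for $i\in J$, the sets $W_i\setminus U$ and $U\setminus W_i$ cannot both contain terminals. Suppose they do. Splitting off $F$ in $G+y$ gives a graph with cut function $d_y-2e_F$. No edge of $F$ lies inside $W_i$, so $W_i$ is still tight in this graph. By Lemma~\ref{lem:uncross}(b), replacing $U$ by $U\setminus W_i$ does not increase $d_y-2e_F$. It does not increase $(z-y)(U)$ either. So $U\setminus W_i$ is a smaller violated Steiner cut, which is impossible.

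Choose a terminal in $U$ and an index $i\in J$ such that $W_i$ does not contain it. By the claim, all terminals of $W_i$ lie in $U$. They lie outside $W_j$ for every other $j\in J$, so by the claim again, all terminals of $W_j$ lie in $U$. This proves (a).

For (b), add the disjoint sets $W_i$, $i\in J$, to $U$ one at a time. Applying \eqref{eq:sub} at each step gives
\[
d(U)\ge d\Big(U\cup\bigcup_{i\in J}W_i\Big)+\sum_{i\in J}\bigl(d(U\cap W_i)-d(W_i)\bigr).
\]
By (a), the union has the same terminals as $U$, so its value is at least $\lambda$. Also by (a), each $U\cap W_i$ is a Steiner cut, so $d(U\cap W_i)+z(U\cap W_i)\ge\tau$. Adding $z(U)\ge\sum_{i\in J}z(U\cap W_i)$ to the display proves the first inequality of (b). The second says that $U$ is violated.
\end{proof}

\subsection{Halving the Deficit}\label{sec:halving}

Algorithm~\ref{alg:halving} raises $\lambda$ to at least $\tau-1$. We call an iteration of its outer loop a \emph{phase}, and an iteration of its inner loop a \emph{round}.

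\begin{algorithm}[ht]
\caption{Splitting off until $\lambda\ge\tau-1$.}\label{alg:halving}
\While{$\lambda\le\tau-2$}{
  $\theta\gets\lfloor(\lambda+\tau)/2\rfloor$\;
  \Repeat{$y=0$}{
    Apply Theorem~\ref{thm:external} with target $\theta$ and $\beta=z$ to get $y$ and $W_1,\dots,W_k$\;
    Split off the cross pairing $F$ of Lemma~\ref{lem:balance}, updating $G$ and $z$\;
  }
}
\end{algorithm}

\begin{lemma}\label{lem:safe}
After every round, $z$ is $\tau$-feasible.
\end{lemma}
\begin{proof}
Consider the first round for which this fails, and take $U$ and $J$ from Lemma~\ref{lem:key}. Each edge of $F$ inside $U$ uses two edges of $y$ that end in $U$. Hence
\[
2e_F(U)\le y(U)\le\sum_{i\in J}y(W_i)=\sum_{i\in J}\bigl(\theta-d(W_i)\bigr).
\]
Substituting this into Lemma~\ref{lem:key}(b) gives $\lambda+|J|(\tau-\theta)<\tau$. But $|J|\ge2$, and $2(\tau-\theta)\ge\tau-\lambda$ holds throughout the phase because $\lambda$ never decreases. This is a contradiction.
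\end{proof}

\begin{lemma}\label{lem:progress}
Every phase has $O(\log n)$ rounds, and there are $O(\log\tau)$ phases.
\end{lemma}
\begin{proof}
Suppose that a round has $k$ tight sets and the next round of the phase has $k'$. Each set $W'$ of the next round has value less than $\theta$ in $G+F$, since it is tight and receives an external edge. At most one edge of $y$ is left unpaired by $F$. If $W'$ does not contain the end of that edge, then its value in $G+F$ equals $d_y(W')-2e_F(W')$. Apply Lemma~\ref{lem:key}(a) with $(y,\theta)$ in place of $(z,\tau)$. It shows that $W'$ contains all terminals of two of the sets $W_i$.

The sets $W'$ are disjoint, so $k'\le k/2+1$, that is, $k'-2\le(k-2)/2$. Thus $k\le2$ after $O(\log n)$ rounds. If $k=2$, then $y(W_1)=y(W_2)$ by Lemma~\ref{lem:balance}, and no edge is left unpaired. Then $k'\le1$. A cover never has exactly one set, so we reach an empty cover and $y=0$.

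At that point the zero vector is $\theta$-feasible, so $\lambda\ge\theta$. A phase therefore reduces a deficit of $D=\tau-\lambda\ge2$ to at most $\lceil D/2\rceil$.
\end{proof}

\subsection{Augmenting Connectivity by One}\label{sec:one}

Now $\lambda\ge\tau-1\ge1$. Apply Theorem~\ref{thm:external} once more, with $\theta=\tau$ and $\beta=z$, to get $y$ and $W_1,\dots,W_k$. Since $0<y(W_i)=\tau-d(W_i)\le1$, exactly one edge of $y$ ends in each $W_i$. Call the edges of $z-y$ \emph{spare}.

A pair $\{i,j\}$ is \emph{bad} if splitting off the edges of $y$ that end in $W_i$ and $W_j$ destroys the $\tau$-feasibility of $y$. If we split off a pair that is not bad and drop its two sets, the other sets form a tight cover of what remains of $y$. So we are in the same situation with $k-2$ sets.

\begin{lemma}\label{lem:bad}
Every index belongs to at most two bad pairs.
\end{lemma}
\begin{proof}
Fix $i$, and let $\{i,j\}$ be bad. Apply Lemma~\ref{lem:key} with $z=y$ and with $F$ the single new edge. The resulting set $U$ contains both endpoints of this edge, and
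\[
\tau-1+|J|\le d_y(U)<\tau+2.
\]
Hence $J=\{i,j\}$, $d_y(U)=\tau+1$, and $d(U)=\tau-1$. Moreover, $U$ contains the terminals of $W_i$ and $W_j$ and is disjoint from the other sets of the cover.

Suppose that three different indices $j$ give such sets $U_1,U_2,U_3$. Their intersection contains the terminals of $W_i$. Each of them, after subtracting the other two, still contains the terminals of its own $W_j$. So the four sets on the left side of \eqref{eq:three} are Steiner cuts, and $4(\tau-1)\le3(\tau-1)$. This contradicts $\tau\ge2$.
\end{proof}

While $k\ge4$, we choose $\lfloor k/4\rfloor$ disjoint pairs uniformly at random. One Steiner minimum cut computation tests whether $y$ stays $\tau$-feasible when they are all split off. If it does, we split them off and drop their sets. Otherwise we sample again.

\begin{lemma}\label{lem:random}
Each trial succeeds with probability at least $1/3$.
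\end{lemma}
\begin{proof}
Draw the $q=\lfloor k/4\rfloor$ pairs one at a time, and imagine splitting off each one as it is drawn. Suppose that none so far was bad and that $\ell$ sets remain. By Lemma~\ref{lem:bad}, at most $\ell$ of the $\binom{\ell}{2}$ pairs are now bad. So the next pair is not bad with probability at least $(\ell-3)/(\ell-1)$. The product over $\ell=k,k-2,\dots,k-2q+2$ is
\[
\frac{k-2q-1}{k-1}\ge\frac{k/2-1}{k-1}\ge\frac13.\qedhere
\]
\end{proof}

Each success reduces $k$ by a constant factor. With high probability, $O(\log n)$ trials therefore leave $k\le3$. Recall that $k\ne1$. If $k=0$, we are done, and if $k=2$, we split off the two remaining edges of $y$. Suppressing a vertex of degree two does not change any connectivity between other vertices.

Suppose that $k=3$. The graph $G$ is connected, because each of its components contains a terminal and $\lambda\ge1$. If there is a spare edge, add it to $y$. If there is none, an odd number of external edges were set aside, because the original total was even. Then some component $C$ that was set aside has $z(C)$ odd, and so $z(C)\ge3$. In this case, restore $C$ and add three of its external edges to $y$. Either way, $G+y$ is connected, and $x$ has degree four or six and no incident cut edge. By Theorem~\ref{thm:mader}, one of the at most $15$ pairings of its edges keeps the Steiner connectivity at least $\tau$. We find it by testing each one.

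\subsection{Correctness and Running Time}

\begin{proof}[Proof of Theorem~\ref{thm:split}]
By Lemma~\ref{lem:safe}, every call to Theorem~\ref{thm:external} receives a feasible $\beta$. Section~\ref{sec:one} ends with Steiner connectivity at least $\tau$ in $G$, and we pair all unused external edges arbitrarily, in $O(n)$ time.

As $\tau$ is polynomially bounded, Lemma~\ref{lem:progress} gives $O(\log^2n)$ rounds in all. Each adds $O(n)$ weighted edges, so the graph always has $\tO(m)$ edges. In total we make $O(\log^2n)$ calls to Theorem~\ref{thm:external}, and $O(\log n)$ further Steiner minimum cut computations with high probability.
\end{proof}

\section{Algorithm for Steiner Connectivity Augmentation}

It remains to prove the augmentation part of Theorem~\ref{thm:main}. We use the standard reduction to splitting-off~\cite{CS89,Frank92}. If $\tau=1$, a path through the components that contain terminals is optimal, so let $\tau\ge2$.

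The vector $\beta$ that equals $\tau$ on $T$ and $0$ elsewhere is $\tau$-feasible. Apply Theorem~\ref{thm:external} with this $\beta$ and $\theta=\tau$, to get $y$ and a tight cover $\cW$. Every solution must add weight at least $\tau-d(W)=y(W)$ across each $W\in\cW$. An edge crosses at most two of these disjoint sets. Hence every solution has weight at least $\lceil y(V)/2\rceil$.

Let $z$ be $y$, with one more external edge at a terminal if $y(V)$ is odd. All edges of $z$ end at terminals. So a component $C$ of $G$ with $z(C)>0$ is either a Steiner cut, in which case $z(C)\ge\tau\ge2$, or contains all terminals, in which case $z(C)=z(V)$ is even. Theorem~\ref{thm:split} therefore applies. It returns edges of total weight at most $z(V)/2=\lceil y(V)/2\rceil$ that raise the Steiner connectivity of $G$ to at least $\tau$. This solution is optimal, which completes the proof of Theorem~\ref{thm:main}.\qed

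\end{document}
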